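\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\UU}{\mathbb U}
\newcommand{\WW}{\mathbb W}
\newcommand{\C}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Donsker--Varadhan large deviations for stochastic delay equations with history-dependent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For stochastic equations with memory, the Donsker--Varadhan large deviation principle (LDP) is known for additive noise, and Ren and Wang left open the case of a non-constant noise coefficient. We solve this problem for non-degenerate noise. The coefficient may depend on the whole recent history and on its law, and the state space may be infinite-dimensional. Without law dependence, we prove a weak LDP from every initial segment and characterize when the full LDP holds. We also show that an explicit truncated Euler--Maruyama scheme has the exact rate function in every joint limit of small step size and long time. The proofs rest on a lower bound for Markov chains that need not be strong Feller, valid up to a sharp entropy threshold. Examples illustrate the scope of the results.
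\end{abstract}

\noindent\textbf{Keywords:} stochastic delay equations, occupation measure, Donsker--Varadhan entropy, generalized coupling, McKean--Vlasov equations, truncated Euler--Maruyama scheme

\section{Introduction}

In many models of populations, physiological regulation and feedback control, the intensity of the noise depends on an earlier state of the system. Stationary quantities of such models are usually estimated by averaging one trajectory over a long time. Ergodic theory says when these averages converge. For delay equations with non-degenerate noise this question is well understood \cite{BS,HMS,KS}, and Gaussian fluctuations of the averages are studied in \cite{BWY}. The next question is the exponential rate at which an atypical average becomes improbable. It is the subject of the Donsker--Varadhan large deviation principle (LDP) for occupation measures \cite{DV3,DV4}.

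The classical lower bounds require transition probabilities to overlap. Donsker and Varadhan use transition densities. Wu \cite{Wu01} assumes the strong Feller property and topological irreducibility, and then characterizes the LDP by a recurrence condition. Jak\v si\'c, Nersesyan, Pillet and Shirikyan \cite{JNPS1,JNPS2} removed the strong Feller property for dissipative PDEs with additive random kicks. Their method is the asymptotic analysis of Feynman--Kac semigroups, and it also yields local results \cite{MN}. For recent work on non-irreducible chains in Euclidean space, see \cite{Daures}.

We study the equation
\begin{equation}\label{eq}
\dd X(t)=\{AX(t)+b(X_t)\}\dd t+\sigma(X_t)\dd W(t)
\end{equation}
in a Hilbert space of finite or infinite dimension, together with its distribution-dependent version
\begin{equation}\label{mv}
\dd X(t)=\{AX(t)+b(X_t,\mathscr L_{X_t})\}\dd t+\sigma(X_t,\mathscr L_{X_t})\dd W(t).
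\end{equation}
Here $X_t(s)=X(t+s)$, $s\in[-1,0]$, is the segment and $\mathscr L_{X_t}$ is its law. The memory has been given length one by rescaling time. The object of interest is the occupation measure
\[
L_T=\frac1T\int_0^T\delta_{X_t}\,\dd t .
\]
The closest earlier work is that of Ren and Wang \cite{RW}. They prove the LDP for dissipative equations \eqref{mv} in two situations: when there is no memory and $\sigma$ depends only on the law, and when there is memory and $\sigma$ is constant. The case of memory with non-constant $\sigma$ is left open in \cite[Section 2]{RW}, and it is recorded as unknown in the survey \cite[Section 6]{HRW}. There are three obstacles.
\begin{itemize}
\item If $\sigma$ depends on the past, the initial segment can often be recovered from any later segment through the quadratic variation \cite{HMS,Sch}. The transition probabilities are then mutually singular at all times, and the classical lower bounds do not apply.
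\item The comparison method of \cite{RW} uses two solutions driven by the same noise. With multiplicative noise the stochastic integrals do not cancel. Generalized couplings \cite{HMS,KS} keep two solutions close with high probability, but an LDP needs them to stay close on events of exponentially small probability.
\item Bounded sets of segments are not compact, and with unbounded $\sigma$ Gaussian moment bounds are not available in general. Exponential tightness must be obtained in another way.
\end{itemize}

Our main observation is that attraction in probability survives a change of measure, provided the rate of attraction exceeds the entropy per unit time. This gives a lower bound for general Markov chains with a sharp entropy threshold (Theorem \ref{thm:chain}). For \eqref{eq} we obtain every rate of attraction by using the feedback coupling of Hairer, Mattingly and Scheutzow \cite{HMS}, with a gain that depends on the initial distance as in Kulik and Scheutzow \cite{KS}. The threshold then imposes no restriction, and the LDP follows (Theorem \ref{thm:main}). No contractivity of the equation is assumed, and both coefficients may grow superlinearly.

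The resulting estimate concerns time intervals of a fixed length, so it passes to processes that approximate \eqref{eq} on such intervals, however slowly. This settles the problem for \eqref{mv} with non-degenerate noise (Theorem \ref{thm:mv}). It also applies to numerical schemes (Theorem \ref{thm:scheme}). In that direction, Ferr\'e and Stoltz \cite{FS} treat discretized Feynman--Kac semigroups on compact spaces. Jin \cite{Jin} proves an LDP for time averages of the backward Euler method in the joint limit of small step size and long time. He assumes no delay, a strongly monotone drift, and a smooth bounded elliptic diffusion coefficient. We obtain the joint limit for the whole occupation measure of an explicit scheme, allowing delay, non-monotone drift and unbounded diffusion. The scheme is the truncated Euler--Maruyama segment process of Li, Mao and Song \cite{LMS}; see also \cite{LMY} for the truncation.

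Section \ref{sec:pre} contains the hypotheses and two standard lemmas. The theorems are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Section \ref{sec:ex} gives examples, and Section \ref{sec:sum} is a summary.

\section{Preliminaries}\label{sec:pre}

Let $\HH$ and $\UU$ be separable Hilbert spaces, possibly finite-dimensional, and let $W$ be a cylindrical Wiener process on $\UU$. Put $\C=C([-1,0];\HH)$, with supremum norm $\|\cdot\|$, and $B(R)=\{\xi\in\C:\|\xi\|\le R\}$. The letter $C$ stands for constants that may change from line to line.

For a Polish space $E$, the set $\cP(E)$ of probability measures carries the weak topology. Any compatible metric on $E$ metrizes this topology through the Fortet--Mourier distance
\[
d(\mu,\nu)=\sup\{|\mu(f)-\nu(f)|:\ \|f\|_\infty\le1,\ \Lip f\le 1\}.
\]
This distance is at most $2$, and its balls are convex. We write $\Ent(\cdot|\cdot)$ for relative entropy, and $(\cP_p(\C),\WW_p)$ for the Wasserstein space of order $p$.

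Our first hypothesis concerns the linear part. It is satisfied by $A=0$ on $\RR^d$.

\medskip\noindent\textbf{(H1)} $A$ is self-adjoint and $Ae_i=-\lambda_ie_i$ for an orthonormal basis $(e_i)$, where $0\le\lambda_1\le\lambda_2\le\cdots$ and $\sum_i(1+\lambda_i)^{2\kappa-1}<\infty$ for some $\kappa\in(0,1/2)$.

\medskip
For a bounded operator $\Phi:\UU\to\HH$ set $|\Phi|_*=\sup_i|\Phi^*e_i|$. This is at most the operator norm; using it lets us include multiplication operators (Example \ref{ex:spde}). Operator-valued maps are assumed strongly measurable.

\medskip\noindent\textbf{(H2)} Each $\sigma(\xi)$ has a right inverse $\sigma^{-1}(\xi):\HH\to\UU$. There are $c_0,l\ge1$ such that, for $R\ge1$ and $\xi,\eta\in B(R)$,
\[
|b(\xi)-b(\eta)|+|\sigma(\xi)-\sigma(\eta)|_*\le c_0R^l\|\xi-\eta\|,\qquad \|\sigma^{-1}(\xi)\|_{\rm op}\le c_0R^l .
\]

\noindent\textbf{(H3)} The mild solution $X^\xi$ of \eqref{eq} with $X_0=\xi$ does not explode. There are $q,C>0$ and a Borel function $V:\C\to[1,\infty)$, bounded on bounded sets, such that $\|\xi\|^q\le V(\xi)$ and $\E V(X^\xi_1)\le CV(\xi)$.

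\medskip
Hypothesis (H3) only limits growth. It holds for all coefficients of linear growth, whether or not the equation is recurrent. To verify recurrence we use one of the following conditions.

\medskip\noindent\textbf{(D1)} $|b(\xi)|\le a_1+a_2\|\xi\|$ with $0\le a_2<\lambda_1$, and $|\sigma(\xi)|_*=o(\|\xi\|)$ as $\|\xi\|\to\infty$.

\medskip\noindent\textbf{(D2)} $\HH$ and $\UU$ are finite-dimensional and $A=0$. For some $\alpha\ge2$, $0\le\beta<\alpha$, $a_1>0$ and $a_2>a_3\ge0$,
\[
2\langle\xi(0),b(\xi)\rangle\le a_1-a_2|\xi(0)|^\alpha+a_3\|\xi\|^\alpha,\qquad \|\sigma(\xi)\|_{\rm HS}^2\le a_1(1+\|\xi\|^\beta).
\]

The next lemma is the factorization estimate \cite{DPZ}, with its dependence on a damping parameter made explicit.

\begin{lemma}\label{lem:conv}
Assume \textup{(H1)}. Let $T>0$, $p\ge2/\kappa$ and $\lambda\ge0$. For progressively measurable $\Phi_1,\Phi_2$ put
\[
w_\lambda(t)=\int_0^te^{(t-s)(A-\lambda)}\{\Phi_1(s)\dd s+\Phi_2(s)\dd W(s)\}.
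\]
Then, for $t\le T$,
\[
\E\sup_{s\le t}|w_\lambda(s)|^p\le C_{p,T}(1+\lambda)^{-p\kappa/2}\,\E\int_0^t\big(|\Phi_1|^p+|\Phi_2|_*^p\big)\dd s .
\]
For each $c$, the laws of all processes $w_0$ with $|\Phi_1|+|\Phi_2|_*\le c$ form a tight family on $C([0,T];\HH)$.
\end{lemma}

\begin{proof}
The stochastic integral equals
\[
\frac{\sin\pi\kappa}{\pi}\int_0^t(t-s)^{\kappa-1}e^{(t-s)(A-\lambda)}Y(s)\dd s,\qquad Y(s)=\int_0^s(s-u)^{-\kappa}e^{(s-u)(A-\lambda)}\Phi_2(u)\dd W(u).
\]
We have $\|e^{tA}\Phi\|_{\rm HS}^2\le|\Phi|_*^2\sum_ie^{-2\lambda_it}$, and $t^{-2\kappa}\sum_ie^{-2\lambda_it}$ is integrable on $(0,T)$ by (H1). The Burkholder--Davis--Gundy and Young inequalities give $\E\int_0^t|Y|^p\le C\E\int_0^t|\Phi_2|_*^p$. The norms of $t^{\kappa-1}e^{-\lambda t}$ and $e^{-\lambda t}$ in $L^{p/(p-1)}(0,T)$ are at most $C(1+\lambda)^{-\kappa+1/p}$. H\"older's inequality now proves the estimate. Tightness follows because $f\mapsto\int_0^\cdot(\cdot-s)^{a-1}e^{(\cdot-s)A}f(s)\dd s$ is compact from $L^p(0,T;\HH)$ to $C([0,T];\HH)$ when $1/p<a\le1$ and the semigroup is compact \cite[Proposition 8.4]{DPZ}.
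\end{proof}

Picard iteration, localization and Gronwall's inequality show that under (H1)--(H3) the solution is unique, also in law, and continuous in probability with respect to $\xi$. Thus $(X^\xi_t)$ is a Feller process on $\C$. Its semigroup is denoted by $P_t$.

Let $Q$ be a shift-invariant probability measure on $C(\RR;\C)$. Let $Q^*$ be the law that agrees with $Q$ up to time $0$ and then continues as the segment process started from $\omega(0)$. Denote by $H(Q)$ the relative entropy of $Q$ with respect to $Q^*$ on the time interval $(-\infty,1]$. As in \cite{DV4,RW}, the Donsker--Varadhan rate function is
\[
J(\nu)=\inf\{H(Q):\ \omega(0)\text{ has law }\nu\text{ under }Q\},\qquad\nu\in\cP(\C).
\]
We use its classical dual form, valid for Feller processes with continuous paths in a Polish space.

\begin{lemma}[{\cite[Section 6]{DV4}, \cite[Appendix B]{Wu00}}]\label{lem:dual}
$J(\nu)=\sup\{-\int (g/u)\,\dd\nu\}$, where the supremum is over all $u,g\in C_b(\C)$ such that $u\ge1$ and $P_tu-u=\int_0^tP_sg\,\dd s$ for all $t\ge0$.
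\end{lemma}

For a family $(L^i_T)_{i\in\mathscr I}$ of occupation measures, consider the bounds
\begin{align}
\liminf_{T\to\infty}\frac1T\log\inf_{i\in\mathscr I}\PP\{L_T^i\in G\}&\ge-\inf_GJ,\label{LB}\\
\limsup_{T\to\infty}\frac1T\log\sup_{i\in\mathscr I}\PP\{L_T^i\in F\}&\le-\inf_FJ.\label{UB}
\end{align}
The family satisfies the \emph{uniform LDP} if $J$ has compact level sets, \eqref{LB} holds for all open $G$, and \eqref{UB} holds for all closed $F$.

\section{Main results}\label{sec:main}

We begin with \eqref{eq}. Write $L^\xi_T$ for the occupation measure of $X^\xi$.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H3)} and let $M>0$.
\begin{enumerate}
\item[\textup{(i)}] The family $(L_T^\xi)_{\xi\in B(M)}$ satisfies \eqref{LB} for every open set and \eqref{UB} for every compact set.
\item[\textup{(ii)}] It satisfies the uniform LDP if and only if, for every $\delta>0$,
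\begin{equation}\label{rec}
\lim_{R\to\infty}\limsup_{T\to\infty}\frac1T\log\sup_{\xi\in B(M)}\PP\{L^\xi_T(B(R)^c)>\delta\}=-\infty .
\end{equation}
\end{enumerate}
Under \textup{(H1)} and \textup{(H2)}, each of \textup{(D1)} and \textup{(D2)} implies both \textup{(H3)} and \eqref{rec}.
\end{theorem}

For \eqref{mv}, let $b,\sigma$ be defined on $\C\times\cP_{p_0}(\C)$ for some $p_0\ge1$. We impose the following condition, in which $\sigma$ is measured by $|\cdot|_*$.

\medskip\noindent\textbf{(H4)} The coefficients are continuous in $\mu$. Uniformly for $\mu$ in bounded subsets of $\cP_{p_0}(\C)$, they are bounded and Lipschitz in $\xi$ on each $B(R)$, and they satisfy (D1) or (D2).

\medskip
As in \cite{RW}, the rate function comes from the equation in which the law is frozen at its limit.

\begin{theorem}\label{thm:mv}
Assume \textup{(H1)} and \textup{(H4)}. Let $\mathscr I\subset\cP(\C)$ be bounded in $\cP_p(\C)$ for every $p\ge1$. For $\mu\in\mathscr I$, let $X^\mu$ solve \eqref{mv} with initial law $\mu$, and put $\mu_t=\mathscr L_{X^\mu_t}$. Suppose that the laws $\mu_t$, for $t\ge0$ and $\mu\in\mathscr I$, are bounded in $\cP_{p_0}(\C)$, and that
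\begin{equation}\label{equil}
\lim_{t\to\infty}\sup_{\mu\in\mathscr I}\WW_{p_0}(\mu_t,\bar\mu)=0
\end{equation}
for some $\bar\mu$ such that $b(\cdot,\bar\mu),\sigma(\cdot,\bar\mu)$ satisfy \textup{(H2)}. Then the occupation measures of $(X^\mu)_{\mu\in\mathscr I}$ satisfy the uniform LDP, with the rate function $J$ of \eqref{eq} for these frozen coefficients.
\end{theorem}

\begin{remark}
No rate is needed in \eqref{equil}, and $\bar\mu$ need not be the only invariant law. Example \ref{ex:spde} derives \eqref{equil} from Lipschitz conditions on the coefficients.
\end{remark}

Next we write the scheme of \cite{LMS} for functional coefficients. Assume (H2) and (D2). Let $1/\Delta$ be a positive integer and $t_i=i\Delta$. Let $\pi_\Delta$ be the projection of $\HH$ onto the centred ball of radius $R_\Delta=\Delta^{-1/(4l+4)}$. Define a continuous path $y=y^{\xi,\Delta}$, linear between grid points, by
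\begin{equation}\label{scheme}
\begin{aligned}
y(t_i)&=\pi_\Delta(\xi(t_i)),&&-1\le t_i\le0,\\
y(t_{i+1})&=\pi_\Delta\big(y(t_i)+b(y_{t_i})\Delta+\sigma(y_{t_i})(W(t_{i+1})-W(t_i))\big),&&i\ge0 .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:scheme}
Assume \textup{(H2)} and \textup{(D2)}. Let $\Delta_n\to0$ and $T_n\to\infty$ be arbitrary, and let $(\xi_n)$ be bounded in $\C$. Then the occupation measures of $y^{\xi_n,\Delta_n}$ over $[0,T_n]$ satisfy the LDP with speed $T_n$ and the rate function $J$ of \eqref{eq}. The same holds for the averages of $\delta_{y_{t_i}}$ over the grid points $0\le t_i<T_n$.
\end{theorem}

The lower bounds in these theorems come from a general criterion. Let $P$ be a Markov kernel on a Polish space $E$, and let $(Z_k)$ be the corresponding chain, with law $\mathbf P_x$. Put
\[
\Lambda_n=\frac1n\sum_{k=0}^{n-1}\delta_{(Z_k,Z_{k+1})}.
\]
If both marginals of $\Gamma\in\cP(E^2)$ equal $\nu$, we call $\Gamma$ \emph{stationary} and set $I(\Gamma)=\Ent(\Gamma|\nu\otimes P)$. We call it \emph{ergodic} if the stationary Markov chain with two-point law $\Gamma$ is ergodic. For $\theta\in(0,1)$, consider the following conditions.

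\medskip\noindent\textbf{(A1)$_\theta$} There are a compatible metric $\rho$, a Borel function $V\ge1$ and $C,p>0$ such that $PV\le CV$ and, for all bounded $\rho$-Lipschitz $f$ and all $x,y$,
\begin{equation}\label{DF}
|Pf(x)-Pf(y)|\le\big(\theta\Lip_\rho f+V(x)^p\|f\|_\infty\big)\rho(x,y).
\end{equation}

\noindent\textbf{(A2)} For each compact $K$ and nonempty open $U$, there is $\ell\ge1$ such that $P^\ell(x,U)>0$ for all $x\in K$.

\medskip
Inequality \eqref{DF} is of Doeblin--Fortet type. It is a one-step form of the gradient bound used by Hairer and Mattingly \cite{HM} to prove the asymptotic strong Feller property.

\begin{theorem}\label{thm:chain}
Assume \textup{(A1)$_\theta$} and \textup{(A2)}. If $\Gamma$ is ergodic and $I(\Gamma)<\log(1/\theta)$, then
\begin{equation}\label{chainLB}
\liminf_{n\to\infty}\frac1n\log\mathbf P_x\{\Lambda_n\in G\}\ge-I(\Gamma)
\end{equation}
for every $x\in E$ and every neighbourhood $G$ of $\Gamma$. The number $\log(1/\theta)$ cannot be replaced by a larger one. If \textup{(A1)$_\theta$} holds for every $\theta\in(0,1)$, with data that may depend on $\theta$, then \eqref{chainLB} holds for every stationary $\Gamma$.
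\end{theorem}

\section{Proofs of theorems}\label{sec:proofs}

We first prove Theorem \ref{thm:chain}, and then check its hypotheses for \eqref{eq}. After that we transfer the bounds to approximating processes and deduce Theorems \ref{thm:main}--\ref{thm:scheme}.

The usual change of measure \cite{DV3} gives a lower bound from almost every starting point of the tilted chain. The following lemma extends it to an open set of starting points.

\begin{lemma}\label{lem:shadow}
Assume \textup{(A1)$_\theta$}. Let $\Gamma$ be ergodic, put $I=I(\Gamma)$, and suppose that $0<3\e<\log(1/\theta)-I$. Let $G$ be a neighbourhood of $\Gamma$. There are a compact set $K$, a nonempty open set $U_0$ and $c>0$ such that, for infinitely many $n$,
\[
\inf_{y\in U_0}\mathbf P_y\{\Lambda_n\in G,\ \rho(Z_n,K)\le e^{-\e n}\}\ge ce^{-n(I+\e)}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. The tilted chain.} Let $\nu$ be the marginal of $\Gamma$ and $\phi=\dd\Gamma/\dd(\nu\otimes P)$. After setting $\phi(x,\cdot)=1$ for $x$ in a $\nu$-null set, $\hat P(x,\dd x')=\phi(x,x')P(x,\dd x')$ is a Markov kernel. Denote the laws of its chain by $\hat{\mathbf P}_x$, and put $\mathcal D_k=\prod_{j<k}\phi(Z_j,Z_{j+1})$.

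Let $g(x,x')=\log V(x')-\log V(x)$. Since $\int e^{g^+}\dd(\nu\otimes P)\le1+C$, the entropy inequality gives $\int g^+\dd\Gamma\le I+\log(1+C)$. By Birkhoff's theorem, $k^{-1}\log V(Z_k)$ converges $\hat{\mathbf P}_\nu$-almost surely. By stationarity it tends to $0$ in probability, so the limit is $0$.

Choose a compact $K$ with $\nu(K)>0.9$. By the ergodic theorem we can fix $x$ such that, $\hat{\mathbf P}_x$-almost surely,
\[
\frac{\log V(Z_k)}k\to0,\qquad\frac{\log\mathcal D_k}k\to I,\qquad\Lambda_k\to\Gamma,\qquad\frac1k\sum_{j<k}\mathbf 1_K(Z_j)\to\nu(K).
\]
In particular, $\hat{\mathbf P}_x\{Z_n\in K\}>0.9$ for infinitely many $n$. For $N\ge1$ put $N_k=Ne^{\e k}$ and
\[
\mathcal A_k=\{\mathcal D_j\le Ne^{j(I+\e)}\text{ and }V(Z_j)^p\le\theta\e N_j\text{ for all }j\le k\},\qquad\mathcal A_\infty=\bigcap_k\mathcal A_k .
\]
Fix $N$ so large that $\hat{\mathbf P}_x(\mathcal A_\infty)>0.9$.

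\textbf{Step 2. A coupling.} By \eqref{DF} and Kantorovich--Rubinstein duality, $P(z,\cdot)$ and $P(z',\cdot)$ have a coupling $\Pi_k(z,z';\cdot)$ with
\[
\int(1\wedge N_{k+1}\rho)\,\dd\Pi_k(z,z';\cdot)\le\big(\theta N_{k+1}+V(z)^p\big)\rho(z,z').
\]
It can be chosen measurably in $(z,z')$ \cite[Theorem 5.10 and Corollary 5.22]{Vil}. Let $(Z_k,Z'_k)$ be the chain with kernels $\Pi_k$ started from $(x,y)$, and call its law $\PP$. Its components have laws $\mathbf P_x$ and $\mathbf P_y$. Put
\[
u_k=N_k\rho(Z_k,Z'_k),\qquad\zeta=\inf\{k:u_k\ge1\}.
\]
On $\mathcal A_k$, the conditional expectation of $1\wedge u_{k+1}$ given the past is at most $\theta(e^\e+\e)u_k\le\theta e^{2\e}u_k$. Hence the numbers $\E[1\wedge u_k;\{\zeta\ge k\}\cap\mathcal A_k]$ decrease by a factor $\theta e^{2\e}$ at each step. It follows that
\begin{equation}\label{fail}
\PP(\{\zeta=k\}\cap\mathcal A_k)\le(\theta e^{2\e})^kN\rho(x,y).
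\end{equation}

\textbf{Step 3. Tilting the coupling.} Multiply $\Pi_k$ by $\phi$, evaluated on the transition of the first component. This gives Markov kernels, because the first marginal of $\Pi_k(z,z';\cdot)$ is $P(z,\cdot)$. The law $\hat\PP$ of the resulting chain has density $\mathcal D_k$ with respect to $\PP$ up to time $k$. Under $\hat\PP$, the component $Z$ has law $\hat{\mathbf P}_x$. By \eqref{fail},
\[
\hat\PP(\{\zeta<\infty\}\cap\mathcal A_\infty)\le\sum_{k\ge0}\E[\mathcal D_k;\{\zeta=k\}\cap\mathcal A_k]\le N^2\rho(x,y)\sum_{k\ge0}(\theta e^{I+3\e})^k .
\]
The series converges. The right side is therefore less than $0.1$ for all $y$ in some open ball $U_0$ around $x$.

Define $d$ using $\rho$, and let $G$ contain the $2\delta$-ball around $\Gamma$. For infinitely many $n$, independent of $y\in U_0$, the event
\[
\mathcal E_n=\mathcal A_n\cap\{\zeta>n,\ Z_n\in K,\ d(\Lambda_n,\Gamma)<\delta\}
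\]
has $\hat\PP$-probability at least $0.6$. Thus $\PP(\mathcal E_n)\ge0.6N^{-1}e^{-n(I+\e)}$. On $\mathcal E_n$ we have $\rho(Z_k,Z'_k)\le e^{-\e k}$ for $k\le n$. So $\rho(Z'_n,K)\le e^{-\e n}$, and the pair empirical measure of $Z'$ is within $C/n$ of $\Lambda_n$. For large $n$ it lies in $G$.
\end{proof}

We now turn this into an estimate that can be iterated.

\begin{proposition}\label{prop:block}
Let $P$ and $\Gamma$ satisfy either set of hypotheses for \eqref{chainLB} in Theorem \ref{thm:chain}, with $I(\Gamma)<\infty$. Let $\e>0$, let $G$ be a neighbourhood of $\Gamma$, and let $K_0$ be nonempty and compact. There is an open set $O\supset K_0$ such that, for every nonempty open $U$, there are arbitrarily large $m$ with
\begin{equation}\label{block}
\inf_{y\in O}\mathbf P_y\{\Lambda_m\in G,\ Z_m\in U\}\ge e^{-m(I(\Gamma)+\e)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ contain the $3\delta$-ball around $\Gamma$. By \eqref{DF}, $P$ is Feller. Hence $P^\ell(\cdot,U)$ is lower semicontinuous for open $U$. If it is positive on a compact set, it is bounded away from zero on a neighbourhood of that set.

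Suppose first that $\Gamma$ is ergodic. Apply Lemma \ref{lem:shadow} to the $\delta$-ball around $\Gamma$, with a sufficiently small $\e'<\e$. By (A2) there are $\ell_0$ and an open $O\supset K_0$ with $\inf_OP^{\ell_0}(\cdot,U_0)>0$. Given $U$, there is also $\ell_1$ such that $P^{\ell_1}(\cdot,U)$ is bounded away from zero near $K$. Take $m=\ell_0+n+\ell_1$, with $n$ as in the lemma and large. The additional steps cost a factor independent of $n$, and change the empirical measure by $O(1/n)$. This proves \eqref{block}.

For general $\Gamma$, write $\Gamma=\nu\otimes\hat P$ and decompose $\nu$ into ergodic invariant measures $\nu'$ of $\hat P$. Both $\nu'\otimes\hat P$ and
\[
I(\nu'\otimes\hat P)=\int\Ent(\hat P(x,\cdot)|P(x,\cdot))\,\nu'(\dd x)
\]
are linear in $\nu'$. The law of large numbers, applied to independent samples from the decomposition, gives ergodic $\Gamma_1,\dots,\Gamma_r$ with
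\[
d\Big(\frac1r\sum_i\Gamma_i,\Gamma\Big)<\delta,\qquad\frac1r\sum_iI(\Gamma_i)\le I(\Gamma)+\frac\e4 .
\]
Apply the ergodic case to $\Gamma_i$, its $\delta$-ball and $\e/4$, using a $\theta$ with $\log(1/\theta)>I(\Gamma_i)$. Let $O$ be the intersection of the resulting open sets. We obtain, for each $i$, a block of some length $m_i$ leading from $O$ to $O$. We also obtain a block of some length $m_0$ leading from $O$ to $U$. Let $j$ be a large common multiple of $m_1,\dots,m_r$. Run $j/m_i$ blocks of type $i$ for $i=1,\dots,r$, and then the last block. The Markov property and convexity of $d$ give \eqref{block} with $m=rj+m_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Apply Proposition \ref{prop:block} with $K_0=\{x\}$, $U=O$ and a small ball around $\Gamma$. Repeating the block $\lfloor n/m\rfloor$ times and letting $\e\downarrow0$ gives \eqref{chainLB}.

To prove sharpness, take $s>1$, $r=\theta/s$, $E=[0,1]$ and
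\[
P(x,\cdot)=r\delta_{(sx)\wedge1}+(1-r)\mathrm{Leb}.
\]
Then (A2) holds, and (A1)$_\theta$ holds with $V=1$. The measure $\Gamma=\delta_{(0,0)}$ is ergodic, with $I(\Gamma)=\log(1/\theta)+\log s$.

Put $u(x)=x^{-1/2}\ge1$ and $w(x)=rs^{-1/2}+2\sqrt x$. Then $Pu\le wu$ on $(0,1]$, so $\mathbf E_x\prod_{k<n}w(Z_k)^{-1}\le u(x)$ for $x>0$. Since $\log w(0)=-I(\Gamma)-\frac12\log s$, the open set
\[
G=\Big\{\Gamma':\int\log w(z)\,\Gamma'(\dd z,\dd z')<-I(\Gamma)-\tfrac14\log s\Big\}
\]
contains $\Gamma$. Markov's inequality gives $\mathbf P_x\{\Lambda_n\in G\}\le u(x)e^{-nI(\Gamma)}s^{-n/4}$. Thus \eqref{chainLB} fails, and $I(\Gamma)\downarrow\log(1/\theta)$ as $s\downarrow1$.
\end{proof}

From now on $E=\C$ and $P=P_1$. The next two lemmas verify (A1)$_\theta$ and (A2) by feedback control.

\begin{lemma}\label{lem:DF}
Under \textup{(H1)--(H3)}, the kernel $P$ satisfies \textup{(A1)$_\theta$} for every $\theta\in(0,1)$.
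\end{lemma}

\begin{proof}
For $\gamma\ge1$ put
\[
\|\xi\|_\gamma=\sup_{-1\le s\le0}e^{\gamma s}|\xi(s)|,\qquad a=\frac\kappa8\Big(1\wedge\frac ql\Big),\qquad\rho(\xi,\eta)=\|\xi-\eta\|_\gamma^a .
\]
Write $r=\|\xi-\eta\|$, so that $r\le e^\gamma\|\xi-\eta\|_\gamma$. Since $a$ does not depend on $\gamma$, it suffices to prove
\begin{equation}\label{DF2}
|Pf(\xi)-Pf(\eta)|\le(2e^{-\gamma})^a\rho(\xi,\eta)\Lip_\rho f+C_\gamma V(\xi)r^a\|f\|_\infty .
\end{equation}
We may assume $0<r\le\gamma^{-2}$. Set $\lambda=r^{-1/2}\ge\gamma$ and $R=r^{-\kappa/(8l)}\ge1$, and note that $R^{-q}\le r^a$. If $\|\xi\|\ge R$, then $V(\xi)r^a\ge1$ and \eqref{DF2} is trivial. So let $\|\xi\|<R$.

Let $X=X^\xi$, and let $Y$ solve
\[
\dd Y(t)=\{AY(t)+b(Y_t)+\lambda(X(t)-Y(t))\mathbf 1_{\{t\le\varsigma\}}\}\dd t+\sigma(Y_t)\dd W(t),\qquad Y_0=\eta,
\]
where
\[
\varsigma=1\wedge\inf\{t\ge0:|X(t)|\ge R\text{ or }|X(t)-Y(t)|\ge2r\}.
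\]
For $t\le\varsigma$, both segments lie in $B(3R)$ and differ by at most $2r$. The extra drift equals $\sigma(Y_t)\mathfrak u(t)$, where
\[
\mathfrak u(t)=\lambda\sigma^{-1}(Y_t)(X(t)-Y(t))\mathbf 1_{\{t\le\varsigma\}},\qquad|\mathfrak u(t)|\le C\lambda R^lr\le Cr^a .
\]
By Girsanov's theorem, uniqueness in law and Pinsker's inequality,
\begin{equation}\label{gir}
|\E f(Y_1)-Pf(\eta)|\le Cr^a\|f\|_\infty .
\end{equation}

Put $D=X-Y$. For $t\le\varsigma$ we have $D(t)=e^{t(A-\lambda)}D(0)+w_\lambda(t)$. The integrands of $w_\lambda$ are the differences of the coefficients, set to zero after $\varsigma$. They are bounded by $CR^lr$. Lemma \ref{lem:conv} gives
\[
\E\sup_{t\le1}|w_\lambda(t)|\le C\lambda^{-\kappa/2}R^lr=Cr^{1+\kappa/8}.
\]
Together with (H3), this shows that the event
\[
\mathcal E=\Big\{\sup_{t\le1}|w_\lambda(t)|\le e^{-2\gamma}r,\ \|X_1\|<R\Big\}
\]
satisfies $\PP(\mathcal E^c)\le C_\gamma r^{\kappa/8}+CV(\xi)R^{-q}\le C_\gamma V(\xi)r^a$.

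On $\mathcal E$ we have $|D|<2r$ on $[0,\varsigma]$, and hence $\varsigma=1$. Since $\lambda\ge\gamma$, on this event
\[
\|X_1-Y_1\|_\gamma\le\sup_{0\le t\le1}e^{\gamma(t-1)-\lambda t}|D(0)|+e^{-2\gamma}r\le2e^{-\gamma}\|\xi-\eta\|_\gamma .
\]
Split $\E|f(X_1)-f(Y_1)|$ over $\mathcal E$ and $\mathcal E^c$, and add \eqref{gir}. This proves \eqref{DF2}.
\end{proof}

\begin{lemma}\label{lem:irr}
Under \textup{(H1)--(H3)}, $P^2(\xi,U)>0$ for every $\xi\in\C$ and every nonempty open $U\subset\C$.
\end{lemma}

\begin{proof}
Choose a smooth function $g$ on $[0,2]$, with $g(0)=0$ and values in the span of finitely many $e_i$, such that $h(t)=e^{tA}\xi(0)+g(t)$ has $h_2\in U$. This is possible by density. Extend $h$ by $\xi$ on $[-1,0]$. Then $h$ is a mild solution of $h'=Ah+\psi$, where $\psi=g'-Ag$ is bounded. Let $U$ contain the $\e$-ball around $h_2$.

Let $Y$ solve \eqref{eq} from $\xi$ with the extra drift $\lambda(h-Y)\mathbf 1_{\{t\le\varsigma\}}$, where $\varsigma=2\wedge\inf\{t\ge0:|Y(t)-h(t)|\ge\e\}$. Up to $\varsigma$, the difference $Y-h$ has the form $w_\lambda$, with integrands bounded independently of $\lambda$. By Lemma \ref{lem:conv}, $\PP\{Y_2\in U\}>0$ for large $\lambda$. The control is bounded, so Girsanov's theorem shows that the law of $Y_2$ is equivalent to $P^2(\xi,\cdot)$.
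\end{proof}

To return to continuous time, join $\xi,\eta\in\C$ into the path that equals $\xi$ on $[-1,0]$ and equals $\xi(0)+\eta(s-1)-\eta(-1)$ at $s\in[0,1]$. Let $S_t(\xi,\eta)$ be its segment at time $t\in[0,1]$. The map $S$ is jointly continuous. Every continuous path $x$ satisfies $x_{k+t}=S_t(x_k,x_{k+1})$. Hence the continuous map
\[
\Psi:\cP(\C^2)\to\cP(\C),\qquad(\Psi\Gamma)(f)=\int\!\!\int_0^1f(S_t(\xi,\eta))\,\dd t\,\Gamma(\dd\xi,\dd\eta),
\]
sends the pair empirical measure of $x_0,\dots,x_m$ to the occupation measure of $x$ over $[0,m]$.

Suppose that $H(Q)<\infty$ and that $Q$ has marginal $\nu$. Let $\Gamma$ be the law of $(\omega(0),\omega(1))$ under $Q$. Since $Q\ll Q^*$ up to time $1$, we have $\omega(t)=S_t(\omega(0),\omega(1))$ for $t\in[0,1]$, $Q$-almost surely. Stationarity and monotonicity of relative entropy give
\begin{equation}\label{skeleton}
\Psi\Gamma=\nu,\qquad I(\Gamma)\le H(Q).
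\end{equation}

Now let $X^n$ be continuous $\HH$-valued processes on $[-1,\infty)$. Suppose that $(X^n_k)_{k=0,1,\dots}$ is a Markov chain on $\C$, with kernel $P^n_k$ at step $k$. Let $T_n\to\infty$, and let $L^n$ be the occupation measure of $X^n$ over $[0,T_n]$. We use four conditions.

\begin{itemize}
\item[\textbf{(C1)}] If $n_j,k_j\to\infty$ and $\xi_j\to\xi$, then $P^{n_j}_{k_j}(\xi_j,\cdot)\to P(\xi,\cdot)$ weakly.
\item[\textbf{(C2)}] For each $R$, the family $\{P^n_kP^n_{k+1}(\xi,\cdot):n\ge1,\ k\ge0,\ \xi\in B(R)\}$ is tight.
\item[\textbf{(C3)}] There are $R_0>0$ and integers $k_n\to\infty$ with $k_n=o(T_n)$ and $\log\PP\{X^n_{k_n}\in B(R_0)\}=o(T_n)$.
\item[\textbf{(C4)}] For each $\delta>0$, $\lim_{R\to\infty}\limsup_nT_n^{-1}\log\PP\{L^n(B(R)^c)>\delta\}=-\infty$.
\end{itemize}

\begin{proposition}\label{prop:transfer}
Assume \textup{(H1)--(H3)}, \textup{(C1)} and \textup{(C2)}. The following bounds hold with speed $T_n$ and rate function $J$.
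\begin{enumerate}
\item[\textup{(i)}] Under \textup{(C3)}, $(L^n)$ satisfies the lower bound for open sets.
\item[\textup{(ii)}] Under \textup{(C4)}, $(L^n)$ is exponentially tight and satisfies the upper bound for closed sets.
\item[\textup{(iii)}] If $P^n_k=P$ for all $n,k$, the upper bound for compact sets holds without \textup{(C4)}.
\end{enumerate}
If \textup{(C3)} and \textup{(C4)} both hold, then $J$ has compact level sets.
\end{proposition}

\begin{proof}
\textbf{Step 1. The lower bound.} Let $J(\nu)<\infty$ and $\e>0$. By \eqref{skeleton} there is a stationary $\Gamma$ with $\Psi\Gamma=\nu$ and $I(\Gamma)\le J(\nu)+\e$. By (C2) there is a compact $K_0$ such that $P^n_kP^n_{k+1}(\xi,K_0)\ge1/2$ for all $n,k$ and $\xi\in B(R_0)$. By Lemmas \ref{lem:DF} and \ref{lem:irr} and Proposition \ref{prop:block}, there is $m>4/\e$ with
\[
\inf_{\xi\in K_0}\mathbf P_\xi\{d(\Psi\Lambda_m,\nu)<\e,\ \|Z_m\|<R_0\}\ge e^{-m(J(\nu)+2\e)}.
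\]
This event is an open subset of $\C^{m+1}$.

By induction on $m$ and the extended continuous mapping theorem, the convergence in (C1) also holds for the joint laws of $m$ consecutive steps. Compactness of $K_0$ and the portmanteau theorem then give the following. For all large $n$ and $k$, the $n$th chain started at time $k$ from any point of $K_0$ gives this open set probability at least $\frac12e^{-m(J(\nu)+2\e)}$.

Add two initial steps to reach $K_0$. Then, from any point of $B(R_0)$, a block of length $m+2$ ends in $B(R_0)$ and has occupation measure within $2\e$ of $\nu$, with probability at least $\frac14e^{-m(J(\nu)+2\e)}$. Run such blocks from time $k_n$ until less than $m+2$ time remains. By (C3),
\[
\liminf_n\frac1{T_n}\log\PP\{d(L^n,\nu)<3\e\}\ge-J(\nu)-2\e-\frac{\log4}m\ge-J(\nu)-3\e .
\]
This proves (i).

\textbf{Step 2. From bounded sets to compact sets.} Assume (C4) and put $N=\lfloor T_n\rfloor$. We claim that for all $\delta,a>0$ there is a compact $K$ with
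\begin{equation}\label{count}
\limsup_n\frac1{T_n}\log\PP\big\{\#\{k\le N:X^n_k\notin K\}>\delta T_n\big\}<-a .
\end{equation}
If $k\ge1$ and $\|X^n_k\|>R$, then $\|X^n_t\|>R$ on a subinterval of $[k-1,k+1]$ of length one. Thus
\[
\#\{1\le k<N:\|X^n_k\|>R\}\le2T_nL^n(B(R)^c).
\]
Given $R$ and $s>0$, (C2) provides a compact $K$ such that
\[
\chi_k=\mathbf 1\{X^n_k\in B(R),\ X^n_{k+2}\notin K\}
\]
equals one with conditional probability at most $e^{-s}$, given the chain up to time $k$. The conditional expectation of $e^{s\chi_k}$ is then at most $2$. Iterating along even and odd $k$ separately, and using the Cauchy--Schwarz inequality, we get $\E\exp(\frac s2\sum_{k<N}\chi_k)\le2^N$.

The count in \eqref{count} is at most $3+2T_nL^n(B(R)^c)+\sum_{k<N}\chi_k$. Choosing first $R$ and then $s$ large proves the claim.

If $X^n_k,X^n_{k+1}\in K$, then the segments at times in $[k,k+1]$ lie in the compact set $S([0,1]\times K^2)$. So for each $j\ge1$ there is a compact $K_j$ with $\PP\{L^n(K_j^c)>1/j\}\le e^{-jT_n}$ for all large $n$. After enlarging $K_j$, this holds for all $n$. The set $\bigcap_{j\ge i}\{\nu:\nu(K_j^c)\le1/j\}$ is compact by Prokhorov's theorem. For $T_n\ge1$, the measure $L^n$ lies outside it with probability at most $2e^{-iT_n}$. This is exponential tightness.

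\textbf{Step 3. The upper bound.} Let $u,g$ be as in Lemma \ref{lem:dual}, and put $\psi=-g/u$ and
\[
\Theta(\xi,\eta)=\frac{u(\eta)}{u(\xi)}\exp\int_0^1\psi(S_t(\xi,\eta))\dd t,\qquad\varphi^n_k(\xi)=\log\int\Theta(\xi,\eta)P^n_k(\xi,\dd\eta).
\]
The function $\log\Theta$ is continuous and bounded in absolute value by some $c$. Hence $|\varphi^n_k|\le c$. Since $u(X_t)\exp\int_0^t\psi(X_s)\dd s$ is a martingale for \eqref{eq}, we have $\int\Theta(\xi,\eta)P(\xi,\dd\eta)=1$. By (C1), $\varphi^n_k\to0$ uniformly on compact sets as $n,k\to\infty$. The Markov property gives
\[
\E\Big[\frac{u(X^n_N)}{u(X^n_0)}\exp\Big(\int_0^N\psi(X^n_t)\dd t-\sum_{k<N}\varphi^n_k(X^n_k)\Big)\Big]=1 .
\]
Outside the event in \eqref{count}, the sum is at most $c\delta T_n+o(T_n)$. Apply Markov's inequality, and then let $\delta\downarrow0$ and $a\uparrow\infty$. For all $\nu$ and $\e>0$ we obtain
\begin{equation}\label{local}
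\limsup_n\frac1{T_n}\log\PP\{L^n(\psi)>\nu(\psi)-\e\}\le-\nu(\psi)+\e .
\end{equation}
If $P^n_k=P$, then $\varphi^n_k=0$ and \eqref{local} holds without \eqref{count}.

Lemma \ref{lem:dual}, \eqref{local} and a finite covering give the upper bound for compact sets. Exponential tightness extends it to closed sets. Together with the lower bound, it also implies that $J$ has compact level sets \cite[Lemma 1.2.18]{DZ}.
\end{proof}

It remains to verify (C1)--(C4). We treat the scheme together with the equation
\begin{equation}\label{td}
\dd X(t)=\{AX(t)+b(t,X_t)\}\dd t+\sigma(t,X_t)\dd W(t).
\end{equation}
Call its coefficients \emph{admissible} if, uniformly in $t$, they are bounded and Lipschitz on each $B(R)$ and satisfy (D1) or (D2).

For the scheme we use, as in \cite{LMS}, the auxiliary process
\begin{equation}\label{aux}
z(t)=y(t_i)+b(y_{t_i})(t-t_i)+\sigma(y_{t_i})(W(t)-W(t_i)),\qquad t\in[t_i,t_{i+1}),\ i\ge0,
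\end{equation}
with $z=y$ on $[-1,0]$. It agrees with $y$ at grid points, and $|z|$ has no upward jumps. Since $\|y_{t_i}\|\le R_\Delta$, (H2) gives
\begin{equation}\label{trunc}
|b(y_{t_i})|+\|\sigma(y_{t_i})\|_{\rm HS}\le C\Delta^{-1/4}.
\end{equation}
In the next lemma, the important point is that $\vartheta$ does not depend on $p$.

\begin{lemma}\label{lem:mom}
Let $X$ start from $\xi$ and be either the solution of \eqref{td}, under \textup{(H1)} and with admissible coefficients, or the scheme \eqref{scheme}. Then $X$ does not explode. There is $\vartheta\in(0,1)$ such that, for every $p\ge2/\kappa$,
\begin{equation}\label{mom}
\E\sup_{0\le t\le2}|X(t)|^p\le C_p(1+\|\xi\|^p),\qquad\E\|X_2\|^p\le\vartheta^p\|\xi\|^p+C_p .
\end{equation}
The constants depend only on the bounds in the hypotheses, and not on $\Delta$.
\end{lemma}

\begin{proof}
\textbf{Case (D1).} All moments are finite by linear growth. Let $w^*$ be the supremum over $[0,2]$ of the norm of the stochastic convolution. Choose $\gamma>0$ with $\gamma+a_2e^\gamma\le\lambda_1$. We have
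\[
|X(t)|\le e^{-\lambda_1t}\|\xi\|+\int_0^te^{-\lambda_1(t-s)}(a_1+a_2\|X_s\|)\dd s+w^* .
\]
Put $\Xi=(1+a_1+\lambda_1w^*)/(\lambda_1-a_2)$. The function $e^{-\gamma t}\|\xi\|+\Xi$ satisfies the reverse inequality strictly. A first-crossing argument therefore gives $|X(t)|\le e^{-\gamma t}\|\xi\|+\Xi$ on $[0,2]$.

By Lemma \ref{lem:conv} and (D1), $\|\Xi\|_{L^p}\le\e(\|\xi\|+\|\Xi\|_{L^p})+C_{p,\e}$ for every $\e>0$. Taking $\e$ small proves \eqref{mom} for any fixed $\vartheta\in(e^{-\gamma},1)$.

\textbf{Case (D2).} Let $z=X$ for the equation, and let $z$ be \eqref{aux} for the scheme. Put $s=\alpha/2\ge1$, $v=|z|^2$ and $v^*(t)=1\vee\|\xi\|^2\vee\sup_{[0,t]}v$. Fix $a_2>c_2>c_3>a_3$. It\^o's formula and (D2) give, for $0\le t'\le t$ before explosion,
\begin{equation}\label{ito}
v(t)-v(t')\le\int_{t'}^t\big(\varrho-c_2v^s+c_3(v^*)^s\big)\dd u+\mathcal M(t)-\mathcal M(t').
\end{equation}
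Here $\mathcal M$ is a continuous local martingale with $\dd\langle\mathcal M\rangle\le C(v^*)^{1+\beta/2}\dd t$. For the equation, $\varrho$ is a positive constant. For the scheme we may take
\[
\varrho(t)=C\big(1+|z(t)-y(t_i)|\,|b(y_{t_i})|+|z(t)-y(t_i)|^\alpha\big),\qquad t\in[t_i,t_{i+1}).
\]
By \eqref{trunc}, each moment of $\varrho(t)$ is bounded uniformly in $t,\xi,\Delta$.

Fix $\e\in(0,1/2)$ with $c_2(1-2\e)^s-c_3(1+\e)^s\ge4\e$. For $h\ge1\vee\|\xi\|^2$, let $\varsigma=2\wedge\inf\{t\ge0:v(t)\ge(1+\e)h\}$ and
\[
\Xi=\int_0^2\varrho\,\dd t+\sup_{0\le t'\le t\le\varsigma}\{\mathcal M(t)-\mathcal M(t')-2\e h^s(t-t')\}.
\]
Before $\varsigma$, the integrand in \eqref{ito} is at most $\varrho-4\e h^s$ whenever $v\ge(1-2\e)h$. Given $t\le\varsigma$, take for $t'$ the supremum of the times in $[0,t]$ at which $v\le(1-2\e)h$, or $0$ if there are none. Since $v$ has no upward jumps and $h^s\ge h$, \eqref{ito} yields
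\[
v(t)\le(1-2\e(t\wedge1))h+\Xi,\qquad t\le\varsigma .
\]
Thus, on $\{\Xi<\e h\}$, we have $\varsigma=2$, $\sup_{[0,2]}v\le2h$ and $\sup_{[1,2]}v\le(1-\e)h$.

Divide $[0,2]$ into $\lceil h^{s-1}\rceil$ equal intervals. Their length lies between $h^{1-s}$ and $2h^{1-s}$. If $\mathcal M(\cdot\wedge\varsigma)$ oscillates by less than $\e h/4$ on each of them, then the supremum in $\Xi$ is at most $\e h/2$. By the Burkholder--Davis--Gundy inequality, this fails with probability at most $C_jh^{s-1-j(\alpha-\beta)/4}$, for every $j\ge2$. Using also the moments of $\varrho$, we get $\PP\{\Xi\ge\e h\}\le C_jh^{-j}$ for every $j$.

Letting $h\to\infty$ excludes explosion. Integrating the tail bound over $h\ge1\vee\|\xi\|^2$ proves \eqref{mom} with $\vartheta=\sqrt{1-\e}$. For the scheme, we use here that $\sup|y|\le\sup|z|$ on intervals with integer endpoints.
\end{proof}

\begin{lemma}\label{lem:rec}
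Suppose that the kernels $P^n_k$ come from processes satisfying \eqref{mom} with common constants, from every integer starting time. If $\sup_n\E\|X^n_0\|^p<\infty$ for every $p$, then \textup{(C3)} and \textup{(C4)} hold.
\end{lemma}

\begin{proof}
Iterating \eqref{mom} gives $\sup_{n,k}\E\|X^n_k\|^p<\infty$, which implies (C3).

Take $C_p\ge1$. Put $V_p(\xi)=\|\xi\|^p+C_p$, $R^p=2C_p\vartheta^{-p}$ and $\chi_k=\mathbf 1\{\|X^n_k\|>R\}$. Then
\[
\E[V_p(X^n_{k+2})\,|\,X^n_0,\dots,X^n_k]\le\vartheta^p\|X^n_k\|^p+2C_p\le2\vartheta^{p\chi_k}V_p(X^n_k).
\]
Iterate along even and odd $k$, and apply the Cauchy--Schwarz inequality. With $N=\lceil T_n\rceil$, this gives $\E\,\vartheta^{-\frac p2\sum_{k\le N}\chi_k}\le C'_p2^N$. Since $T_nL^n(B(R)^c)\le2\sum_{k\le N}\chi_k$,
\[
\limsup_n\frac1{T_n}\log\PP\{L^n(B(R)^c)>\delta\}\le\log2+\frac{p\delta}4\log\vartheta .
\]
Letting $p\to\infty$ proves (C4).
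\end{proof}

\begin{lemma}\label{lem:cons}
Assume \textup{(H1)--(H3)}. Conditions \textup{(C1)} and \textup{(C2)} hold in each of the following cases.
\begin{enumerate}
\item[\textup{(a)}] $X^n$ solves \eqref{eq}.
\item[\textup{(b)}] $X^n$ solves \eqref{td} with coefficients $b^n,\sigma^n$ that are admissible uniformly in $n$, and, for every $\xi$, $|b^n(t,\xi)-b(\xi)|+|\sigma^n(t,\xi)-\sigma(\xi)|_*\to0$ as $n,t\to\infty$.
\item[\textup{(c)}] $X^n$ is the scheme \eqref{scheme} with $\Delta_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shift the starting time to $0$. Let $z$ be the solution in cases (a) and (b), and the process \eqref{aux} in case (c).

\textbf{Condition (C2).} For $\xi\in B(R)$, the event $\{\sup_{[0,2]}|z|<R'\}$ has probability uniformly close to one when $R'>R$ is large. This follows from (H3) or Lemma \ref{lem:mom}. In case (c), if $R_\Delta>R'$, no projection is active on this event. So on this event $z(t)=e^{tA}\xi(0)+w_0(t)$, where $w_0$ has stopped, uniformly bounded integrands. The paths $e^{tA}\xi(0)$, $t\in[1,2]$, form a relatively compact family, and the laws of $w_0$ are tight by Lemma \ref{lem:conv}. This proves (C2) in cases (a) and (b).

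In case (c), the polygonal interpolants of a compact family of paths form a relatively compact family. For the finitely many $\Delta$ with $R_\Delta\le R'$, the segment $y_2$ lies in a bounded subset of a finite-dimensional space. Hence (C2) holds here too.

\textbf{Condition (C1).} Case (a) is the Feller property. In the other cases, let $z^j$ correspond to $(n_j,k_j,\xi_j)$, and drive it and $X=X^\xi$ by the same noise. Fix $R>1+\sup_j\|\xi_j\|$, and let $\varsigma=1\wedge\inf\{t\ge0:|z^j(t)|\vee|X(t)|\ge R\}$. For large $j$, no projection is active up to $\varsigma$. Also $z^j_0\to\xi$.

Before $\varsigma$, the coefficients of $z^j$ and $X$ differ by at most $C\|z^j_t-X_t\|+\e_j(t)$. Here $\e_j(t)\mathbf 1_{\{t\le\varsigma\}}$ is uniformly bounded and tends to $0$ in probability. Indeed, in case (b) we take for $\e_j(t)$ the difference between the coefficients of the two equations, both evaluated at $X_t$. In case (c) we take $C\|y_{t_i}-z^j_t\|$ for $t\in[t_i,t_{i+1})$. This is controlled by the oscillation of $z^j$ on subintervals of $[-1,\varsigma]$ of length $2\Delta_{n_j}$, which tends to $0$ in probability by tightness.

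Lemma \ref{lem:conv} and Gronwall's inequality now give $\E\sup_{t\le\varsigma}|z^j(t)-X(t)|^p\to0$. Since $X$ does not explode, letting $R\to\infty$ shows that $z^j\to X$ uniformly on $[0,1]$ in probability. The same then holds for the polygonal interpolants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
To prove bounds that are uniform over $B(M)$, it suffices to prove them for $X^n=X^{\xi_n}$, with arbitrary $\xi_n\in B(M)$ and $T_n\to\infty$. Lemma \ref{lem:cons}(a) gives (C1) and (C2). By (C2), Lemma \ref{lem:irr} and lower semicontinuity,
\[
\inf_{\xi\in B(M)}P^4(\xi,\{\eta:\|\eta\|<M\})>0 .
\]
So (C3) holds with $R_0=M$ and $k_n=4\lfloor\sqrt{T_n}\rfloor$. Proposition \ref{prop:transfer} gives (i). Since \eqref{rec} implies (C4), it also gives sufficiency in (ii).

Conversely, assume the uniform LDP. The sets $F_R=\{\nu:\nu\{\eta:\|\eta\|\ge R\}\ge\delta\}$ are closed and decrease to the empty set. Since $J$ has compact level sets, $\inf_{F_R}J\to\infty$. Thus \eqref{UB} implies \eqref{rec}.

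Finally, under (D1) or (D2), Lemma \ref{lem:mom} gives (H3) with $V=1+\|\cdot\|^p$, and Lemma \ref{lem:rec} gives \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mv}]
The frozen equation satisfies (H3) by (H4) and Lemma \ref{lem:mom}. Take arbitrary $\mu^n\in\mathscr I$ and $T_n\to\infty$. The process $X^{\mu^n}$ solves \eqref{td} with the deterministic coefficients
\[
b^n(t,\xi)=b(\xi,\mu^n_t),\qquad\sigma^n(t,\xi)=\sigma(\xi,\mu^n_t).
\]
Its segments therefore form a time-inhomogeneous Markov process. By (H4) and \eqref{equil}, these coefficients satisfy the hypotheses of Lemma \ref{lem:cons}(b). Lemmas \ref{lem:mom}--\ref{lem:cons} give (C1)--(C4), and Proposition \ref{prop:transfer} applies. The sequences were arbitrary, so the LDP is uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scheme}]
The first line of \eqref{scheme} leaves every segment $y_k$ unchanged, so $(y_k)$ is a Markov chain on $\C$. Lemmas \ref{lem:mom}--\ref{lem:cons} give (H3) and (C1)--(C4). The first assertion follows from Proposition \ref{prop:transfer}.

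The map $S$ is uniformly continuous on $[0,1]\times K^2$. Hence, outside the event in \eqref{count}, the grid average is within distance $4\delta+o(1)$ of $L^n$. The two sequences are thus exponentially equivalent, and they satisfy the same LDP \cite[Theorem 4.2.13]{DZ}.
\end{proof}

\section{Examples}\label{sec:ex}

The first two examples apply the theorems. The last two show limits to how far the results can be strengthened.

\begin{example}\label{ex:spde}
Assume (H1) and let $p\ge2/\kappa$. Let $\sigma$ be bounded, with a uniformly bounded right inverse, and suppose that
\begin{align*}
|b(\xi,\mu)-b(\eta,\nu)|&\le\ell_1\|\xi-\eta\|+\ell_2\WW_p(\mu,\nu),\qquad\ell_1+\ell_2<\lambda_1,\\
|\sigma(\xi,\mu)-\sigma(\eta,\nu)|_*&\le\ell_3\big(\|\xi-\eta\|+\WW_p(\mu,\nu)\big).
\end{align*}
We claim that, if $\ell_3$ is small enough, Theorem \ref{thm:mv} applies to every set of initial laws with bounded moments of all orders. Hypothesis (H4) holds with (D1). Picard iteration based on Lemma \ref{lem:conv} gives well-posedness in $\cP_p(\C)$; compare \cite[Section 3.1]{RW}.

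Choose $\gamma\in(0,\lambda_1)$ with $c=(\ell_1+\ell_2)e^\gamma/(\lambda_1-\gamma)<1$. Then choose $T$ with $4e^{\gamma(1-T)}\le1-c$. For two solutions driven by the same noise, put $\Xi=\sup_{-1\le t\le T}e^{\gamma t}|X(t)-Y(t)|$. The mild formulation and Lemma \ref{lem:conv} give
\[
\|\Xi\|_{L^p}\le(\E\|X_0-Y_0\|^p)^{1/p}+(c+C\ell_3)\|\Xi\|_{L^p}.
\]
If $C\ell_3\le(1-c)/2$, then $\mu\mapsto\mu_T$ contracts $\WW_p$ by the factor $1/2$. The maps $\mu\mapsto\mu_t$, $t\le T$, are uniformly Lipschitz and commute with it. Its fixed point $\bar\mu$ is therefore invariant, and $\WW_p(\mu_t,\bar\mu)\le C2^{-t/T}\WW_p(\mu,\bar\mu)$. This proves the claim.

For $\ell_3=0$ this contains the LDP for invertible noise in \cite[Section 2.3.1]{RW}. That result assumes a delay-dependent condition stronger than $\ell_1+\ell_2<\lambda_1$, and initial laws with Gaussian tails.

A concrete case is the heat equation on $(0,1)$ with Dirichlet boundary conditions and space-time white noise,
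\[
\partial_tX=\partial_x^2X+\ell_1X(t-1,x)+\ell_2\E X(t,x)+\big\{2+\e\sin\big(X(t-1,x)+\E X(t,x)\big)\big\}\dot W,
\]
where $\ell_1,\ell_2\ge0$, $\ell_1+\ell_2<\pi^2$ and $|\e|$ is small. Here (H1) holds with $\kappa<1/4$. The operator of multiplication by $g$ has $|\cdot|_*$-norm at most $\sqrt2\,\|g\|_{L^2}$, so we may take $\ell_3=\sqrt2|\e|$.
\end{example}

\begin{example}
For any $c\in\RR$, consider the double-well equation
\[
\dd X(t)=\{X(t)-X(t)^3+cX(t-1)\}\dd t+(1+X(t-1)^2)^{3/4}\dd W(t).
\]
Both coefficients are superlinear, and (H2) holds. Young's inequality gives $2x(x-x^3+cy)\le a_1-x^4+\frac12y^4$. So (D2) holds with $\alpha=4$ and $\beta=3$. By Theorems \ref{thm:main} and \ref{thm:scheme}, the equation and the explicit scheme satisfy the same LDP.
\end{example}

\begin{example}
The condition $|\sigma(\xi)|_*=o(\|\xi\|)$ in (D1) cannot be relaxed to linear growth with a small slope. For $\e>0$, the equation
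\[
\dd X=-X\dd t+\sqrt{1+\e^2X^2}\,\dd W
\]
satisfies (H1)--(H3). Start it from $0$. The process $Y=\e^{-1}\operatorname{arsinh}(\e X)$ has unit diffusion coefficient and a drift bounded by some constant $c$. For $T\ge1$, the event $\{W(t)\ge(c+1)t-1\text{ for all }t\le T\}$ has probability at least $e^{-CT}$. On this event $Y(t)\ge t-1$ on $[0,T]$. Hence \eqref{rec} fails, and so does the uniform LDP.
\end{example}

\begin{example}
For strong Feller processes, the LDP is usually obtained in the finer $\tau$-topology, generated by bounded measurable functions \cite{Wu01}. This is impossible here. Consider
\[
\dd X(t)=-X(t)\dd t+(2+\tanh X(t-1))\dd W(t),
\]
which satisfies (H1), (H2) and (D1). As in \cite{Sch}, the quadratic variation provides a Borel map $\mathcal R:\C\to\C$ with $\mathcal R(X^\xi_{t+1})=X^\xi_t$ almost surely, for every $\xi$ and $t\ge0$.

Let $\mathcal S_0$ be the set of segments that are constant near $-1$, and put $\mathcal S=\bigcup_{j\ge0}\mathcal R^{-j}\mathcal S_0$. Starting from $\xi=0$, we have $L_T(\mathcal S)=1$ almost surely.

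If $J(\nu)<\infty$, then \eqref{skeleton} gives $\Gamma\ll\nu\otimes P$ with both marginals equal to $\nu$. It follows that $\nu(\mathcal S_0)=0$ and that $\mathcal R$ preserves $\nu$. Thus $\nu(\mathcal S)=0$. The $\tau$-closed set $\{\nu:\nu(\mathcal S)=1\}$ therefore contains $L_T$ almost surely, while $J=\infty$ on it. The upper bound fails in the $\tau$-topology.
\end{example}

\section{Summary}\label{sec:sum}

We have proved the Donsker--Varadhan LDP for equations with memory whose non-degenerate noise coefficient depends on the history and on its law. The lower bound follows from a coupling that withstands changes of measure of finite entropy. Since the basic estimate concerns blocks of fixed length, the same rate function governs distribution-dependent equations that converge to equilibrium, as well as the explicit truncated scheme. Theorems \ref{thm:main}--\ref{thm:scheme} do not cover degenerate noise. For such models, Theorem \ref{thm:chain} reduces the lower bound to a gradient inequality and topological irreducibility.

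\end{document}
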